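\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ou}{\overline{u}}
\newcommand{\oK}{\overline{K}}

\begin{document}

\title{\bf A short proof of convergence for the fractional combinatorial Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Xu proved that the fractional combinatorial Calabi flow of any real order converges exponentially
from any initial Thurston circle packing, Euclidean or hyperbolic, provided the target curvature is attained.
We give a short, self-contained proof under the same hypotheses.
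In the variables $u_i=\log\tanh(r_i/2)$, the hyperbolic curvature map extends from the negative orthant
to the whole space with positive definite Jacobian, so one convexity argument covers both geometries.
The flow stays in the orthant because the normal to each wall is an eigenvector of the Jacobian.
No estimate on the entries of the fractional Laplacian is needed.
\end{abstract}

\section{Introduction}

Chow and Luo \cite{CL} showed that Thurston's circle packings \cite{T} can be found by a combinatorial Ricci flow,
and Ge \cite{Ge} introduced a combinatorial Calabi flow for the same purpose.
Wu and Xu \cite{WX} placed the two flows in a family indexed by a real number $s$
and proved global convergence for the whole family.
Most of their work goes into preventing hyperbolic radii from tending to infinity.
In this paper we replace that analysis by an exact formula for the flow at infinite radius.

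Let $(M,\mathcal T)$ be a closed connected triangulated surface with vertex set $V=\{1,\dots,N\}$,
edge set $E$ and face set $F$. Fix a weight $\eta:E\to(-1,1]$ obeying the structure condition
\begin{equation}\label{structure}
\gamma_i:=\eta_{jk}+\eta_{ij}\eta_{ik}\geq 0
\quad\text{at each corner $i$ of each face $\triangle ijk$.}
\end{equation}

\begin{definition}[\cite{T,Z,X1}]
A circle packing on $(M,\mathcal T,\eta)$ is a choice of radii $r:V\to(0,+\infty)$.
Its edge lengths $l$ and its coordinates $u$ are given by
\[
l_{ij}^2=r_i^2+r_j^2+2\eta_{ij}r_ir_j,\qquad u_i=\log r_i
\]
if the background geometry is Euclidean, and by
\[
\cosh l_{ij}=\cosh r_i\cosh r_j+\eta_{ij}\sinh r_i\sinh r_j,\qquad u_i=\log\tanh\frac{r_i}{2}
\]
if it is hyperbolic.
\end{definition}

Thus $u$ ranges over $\R^N$ in the first case and over $\R^N_{<0}$ in the second.
The lengths are positive since $\eta>-1$, and we shall see that they satisfy the triangle inequalities.
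The combinatorial curvature is $K_i=2\pi-\sum\theta_i$, where the sum runs over the inner angles at $i$.
Its Jacobian $L=\partial K/\partial u$ will be shown to be symmetric and positive semi-definite.
For $s\in\R$, the matrix $L^s$ acts as $\lambda^s$ on the eigenspace of each eigenvalue $\lambda>0$ of $L$,
and as $0$ on $\ker L$.

\begin{definition}[\cite{WX}]
Given a target $\oK\in\R^N$, the fractional combinatorial Calabi flow of order $s$ is
\begin{equation}\label{flow}
\frac{du}{dt}=-L^s(K-\oK).
\end{equation}
\end{definition}

Our purpose is to reprove the following theorem.

\begin{theorem}[\cite{WX}, Theorem 1.2]\label{main}
Let $\eta:E\to(-1,1]$ satisfy (\ref{structure}), let $s\in\R$,
and let $\oK$ be the curvature of a circle packing $\ou$.
\begin{description}
\item[(a)] In the Euclidean case, for every $u(0)\in\R^N$ with $\sum_iu_i(0)=\sum_i\ou_i$,
the solution of (\ref{flow}) is defined on $[0,+\infty)$ and tends to $\ou$ exponentially.
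\item[(b)] In the hyperbolic case, for every $u(0)\in\R^N_{<0}$,
the solution of (\ref{flow}) is defined on $[0,+\infty)$, stays in $\R^N_{<0}$ and tends to $\ou$ exponentially.
\end{description}
\end{theorem}

\begin{remark}
For weights in $[0,1]$, the case $s=0$ is due to Chow-Luo \cite{CL},
and the case $s=1$ to Ge \cite{Ge}, Ge-Xu \cite{GX} and Ge-Hua \cite{GH}.
Ge-Hua bound the hyperbolic radii by showing that $L_{ii}$ dominates the rest of its row when $r_i$ is large.
This method is also used in later work, such as \cite{LW} on ideal circle patterns.
To carry it over to the nonlocal matrix $L^s$, Wu-Xu \cite[Section 3.2]{WX} prove in turn
two-sided bounds for the derivatives of area, bounds for the spectrum of $L$,
a comparison between the rows of $L^s$ and of $L$, and the dominance of $(L^s)_{ii}$.
They combine these with a uniform estimate for the angles at a large circle.
\end{remark}

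Our proof of (b) uses none of these estimates. It rests on two observations.
First, the cosine law, written in the variables $u$, defines $K$ on all of $\R^N$, and $L$ is positive definite there.
So the convexity argument for (a) also gives convergence of the extended hyperbolic flow.
Second, $K_i$ is identically $2\pi$ on the wall $\{u_i=0\}$, which corresponds to $r_i=+\infty$.
Hence the $i$-th coordinate vector is an eigenvector of $L$ on this wall, and there
\[
\frac{du_i}{dt}=-(L_{ii})^s(2\pi-\oK_i)<0.
\]
So the flow cannot reach the wall.
The triangle inequalities, the derivatives of the angles and the definiteness of $L$,
which \cite{WX} quotes from other papers, all come out of one computation in a single triangle.
The proof assumes only the cosine law, linear algebra and basic facts on convex functions
and ordinary differential equations.

\begin{remark}
The closest precedent for the first observation is due to Bobenko-Springborn \cite[Propositions 1 and 2]{BS}.
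Their functional for hyperbolic ideal circle patterns is strictly convex on the whole space
in the same variables, and they check afterwards that its critical points have negative coordinates.
We apply this idea to three-circle configurations and to entire trajectories.
To our knowledge, the extension and the eigenvector argument have not been used for the flow (\ref{flow}) before.
\end{remark}

Wu-Xu prove two further results, on local convergence for general discrete conformal structures
and on the flow with surgery for vertex scaling.
Both follow from the same convexity argument and the external theorems used in \cite{WX}.
We include these deductions for completeness and claim no novelty for them.

Section \ref{section 2} contains the convexity argument and the local result.
In Section \ref{section 3} we extend the curvature map and prove Theorem \ref{main}.
Section \ref{section 4} treats vertex scaling.

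\section{Basic convergence property of the flow}\label{section 2}

From now on, set $H=\{\xi\in\R^N\mid\sum_i\xi_i=0\}$ in the Euclidean case and $H=\R^N$ in the hyperbolic case.
The next proposition is the standard argument with Colin de Verdi\`ere's potential \cite{CdV,CL}
and the Calabi energy \cite{Ge}, as used for Euclidean packings in \cite[Section 3.1]{WX}.

\begin{proposition}\label{convergence}
Let $K:\R^N\to\R^N$ be a $C^1$ map such that, at every point,
\begin{equation}\label{definite}
L=\partial K/\partial u\ \text{ is symmetric and positive semi-definite with kernel }H^\perp.
\end{equation}
Let $\oK=K(\ou)$, $s\in\R$ and $u(0)\in\ou+H$.
Then (\ref{flow}) has a solution starting at $u(0)$, which is unique if $K$ is smooth.
Every such solution extends to $[0,+\infty)$ and tends to $\ou$ exponentially.
\end{proposition}

\begin{proof}
The map $A\mapsto A^s$ is real analytic on positive definite operators on $H$.
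So the right side of (\ref{flow}) is continuous, and smooth if $K$ is.
This gives local existence and the stated uniqueness.
Both $L$ and $L^s$ have image $H$. Hence $v:=K-\oK$ takes values in $H$, and $u(t)$ stays in $\ou+H$.

Since $L$ is symmetric, $v=\nabla W$ for some function $W$.
On $\ou+H$ this function is strictly convex and has the critical point $\ou$. Therefore
\[
\Omega=\{u\in\ou+H\mid W(u)\leq W(u(0))\}
\]
is a compact convex set containing $\ou$.
As $\frac{d}{dt}W=-v^TL^sv\leq0$, the solution stays in $\Omega$ and extends to $[0,+\infty)$.

By compactness there is $\mu>0$ such that $L|_H\geq\mu$ and $L^{s+1}|_H\geq\mu$ on $\Omega$.
Integrating the first bound along the segment from $\ou$ to $u\in\Omega$ gives $v^T(u-\ou)\geq\mu|u-\ou|^2$.
The second gives $\frac{d}{dt}|v|^2=-2v^TL^{s+1}v\leq-2\mu|v|^2$. Thus
\[
\mu|u(t)-\ou|\leq|v(u(t))|\leq e^{-\mu t}|v(u(0))|.\qedhere
\]
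\end{proof}

\begin{remark}
Suppose $K$ is defined and satisfies (\ref{definite}) only near a closed ball $B$ centered at $\ou$.
If $u(0)\in\ou+H$ is close enough to $\ou$, then $W(u(0))$ is less than the minimum of $W$ on $\partial B\cap(\ou+H)$.
The set $\Omega$, taken within $B$, then misses $\partial B$, and the proof applies unchanged.
Xu \cite{X2} proved (\ref{definite}) at every nondegenerate discrete conformal structure whose weights satisfy
$\varepsilon_i\in\{0,1\}$, $\varepsilon_i\varepsilon_j+\eta_{ij}>0$ and $\varepsilon_i\eta_{jk}+\eta_{ij}\eta_{ik}\geq0$.
This yields the local convergence theorem \cite[Theorem 1.1]{WX}. We do not use Xu's result below.
\end{remark}

\section{The flow for Thurston's circle packings}\label{section 3}

\subsection{The curvature map on the whole space}

We treat the two geometries together. For any $u\in\R^N$, set
\[
\begin{array}{llll}
\kappa=0,& x_i=e^{-u_i},& y_i=e^{-u_i}&\text{in the Euclidean case,}\\[2pt]
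\kappa=1,& x_i=\cosh u_i,& y_i=-\sinh u_i&\text{in the hyperbolic case,}
\end{array}
\]
and put $g_{ij}=x_ix_j+\kappa\eta_{ij}$. In both cases $x_i>0$, $x_i\geq\kappa$ and
\begin{equation}\label{xy}
y_i^2=x_i^2-\kappa,\qquad dx_i=-y_i\,du_i,\qquad dy_i=-x_i\,du_i.
\end{equation}
For a Euclidean packing, $x_i=y_i=1/r_i$. For a hyperbolic packing, $x_i=\coth r_i$ and $y_i=1/\sinh r_i$.

\begin{lemma}\label{angle}
Let $\eta:E\to(-1,1]$ satisfy (\ref{structure}) and let $\triangle ijk\in F$.
For every circle packing, the side lengths of $\triangle ijk$ satisfy the strict triangle inequalities.
Each inner angle $\theta_i$ extends to a smooth function of $u\in\R^N$ that vanishes wherever $y_i=0$ and satisfies
\begin{equation}\label{dtheta}
-d\theta_i=w_{ij}\,(g_{ij}\,du_i-y_iy_j\,du_j)+w_{ik}\,(g_{ik}\,du_i-y_iy_k\,du_k).
\end{equation}
Here $w_{ij}=w_{ji}$, $w_{ik}=w_{ki}$ and $w_{jk}=w_{kj}$ are nonnegative functions attached to the sides of the face,
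and at every point at least two of them are positive.
\end{lemma}

\begin{proof}
\emph{Step 1: definition of the extension.}
Put $\alpha_{ij}=1-\eta_{ij}^2\geq0$ and
\[
h_{ij}=h_{ji}=\alpha_{ij}x_k+\gamma_ix_j+\gamma_jx_i\geq0.
\]
If $h_{ij}=h_{ik}=0$, then $\eta_{ij}=\eta_{ik}=1$ and $0=\gamma_i=1+\eta_{jk}$, which is impossible.
So at least two of $h_{ij},h_{ik},h_{jk}$ are positive.

At the corner $i$, set $a=x_j+\eta_{ij}x_i$ and $b=x_k+\eta_{ik}x_i$.
The identity $\alpha_{ij}\eta_{ik}+\gamma_i\eta_{ij}=\gamma_j$, and the same with $j,k$ exchanged, give
\begin{equation}\label{h}
h_{ij}=\alpha_{ij}b+\gamma_ia,\qquad h_{ik}=\alpha_{ik}a+\gamma_ib.
\end{equation}
Define
\[
P=ab-\gamma_iy_i^2,\qquad Q_{ij}=a^2+\alpha_{ij}y_i^2,\qquad Q_{ik}=b^2+\alpha_{ik}y_i^2.
\]
Note that $Q_{ij}=x_i^2+x_j^2+2\eta_{ij}x_ix_j-\kappa\alpha_{ij}$ is symmetric in $i,j$.
Multiplying out, we get $Q_{ij}Q_{ik}=P^2+y_i^2D$, where
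\begin{equation}\label{D}
\begin{aligned}
D&=a\,h_{ik}+b\,h_{ij}+(\alpha_{ij}\alpha_{ik}-\gamma_i^2)(x_i^2-\kappa)\\
&=\sum_{\rm cyclic}\big[\alpha_{jk}(x_i^2-\kappa)+2\gamma_i(x_jx_k-\kappa)\big]
+2\kappa(1+\eta_{ij})(1+\eta_{ik})(1+\eta_{jk}).
\end{aligned}
\end{equation}
To check the second equality, observe that each line is a quadratic form in $x$ plus a constant multiple of $\kappa$.
The quadratic forms agree by the two identities used for (\ref{h}) and, for the coefficient of $x_i^2$, by
$\eta_{ij}\gamma_k+\eta_{ik}\gamma_j+\alpha_{ij}\alpha_{ik}-\gamma_i^2=\alpha_{jk}$.
The constants agree because, at $\kappa=x_i=x_j=x_k=1$, the first line equals
\[
ab\,\big[(1-\eta_{ik})a+(1-\eta_{ij})b+2\gamma_i\big]=2(1+\eta_{ij})(1+\eta_{ik})(1+\eta_{jk}).
\]

The second line of (\ref{D}) is symmetric in $i,j,k$, and all its terms are nonnegative.
If $\kappa=1$, its last term is positive. If $\kappa=0$, it equals $x_ih_{jk}+x_jh_{ik}+x_kh_{ij}>0$.
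So $D>0$ on all of $\R^N$, and
\[
Z=P+\sqrt{-1}\;y_i\sqrt D
\]
is a smooth function with $|Z|^2=Q_{ij}Q_{ik}$.
It is real only where $y_i=0$. There $\kappa=x_i=1$, so $Z=(x_j+\eta_{ij})(x_k+\eta_{ik})>0$.
Thus $Z$ avoids $(-\infty,0]$. It follows that $Q_{ij},Q_{ik}>0$, and that
\[
\theta_i:=\arg Z\in(-\pi,\pi)
\]
is smooth on $\R^N$ and vanishes wherever $y_i=0$.

\smallskip
\emph{Step 2: agreement with the inner angle.}
For a hyperbolic packing we have $\cosh l_{ij}=g_{ij}/(y_iy_j)$.
By (\ref{xy}), $g_{ij}^2-y_i^2y_j^2=Q_{ij}$ and $g_{ij}g_{ik}-y_i^2g_{jk}=P$, so
\[
\sinh l_{ij}=\frac{\sqrt{Q_{ij}}}{y_iy_j},\qquad
\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}=\frac{P}{y_i^2y_jy_k}.
\]
For a Euclidean packing, substituting $x=y=1/r$ shows that the two right sides equal
$l_{ij}$ and $\frac12(l_{ij}^2+l_{ik}^2-l_{jk}^2)$.
In both geometries, the quotient in the cosine law at $i$ is therefore $P/\sqrt{Q_{ij}Q_{ik}}=\cos\theta_i$.
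Since $y_i>0$, we have $\theta_i\in(0,\pi)$, and this quotient lies in $(-1,1)$.
So the strict triangle inequalities hold, and $\theta_i$ is the inner angle.

\smallskip
\emph{Step 3: the differential.}
Where $y_i\neq0$, put $p=a/y_i$, $q=b/y_i$ and $R=\sqrt{(p^2+\alpha_{ij})(q^2+\alpha_{ik})}$. Then
\[
\cos\theta_i=\frac{pq-\gamma_i}{R},\qquad \sin\theta_i=\frac{\sqrt D}{y_iR}.
\]
Differentiating the first formula and using (\ref{h}), we obtain
\[
-\frac{\sqrt D}{y_i}\,d\theta_i
=\frac{\alpha_{ij}q+\gamma_ip}{p^2+\alpha_{ij}}\,dp+\frac{\alpha_{ik}p+\gamma_iq}{q^2+\alpha_{ik}}\,dq
=\frac{h_{ij}}{Q_{ij}}\,y_i\,dp+\frac{h_{ik}}{Q_{ik}}\,y_i\,dq.
\]
By (\ref{xy}), $y_i^2\,dp=y_i\,da-a\,dy_i=g_{ij}\,du_i-y_iy_j\,du_j$, and likewise for $q$.
This proves (\ref{dtheta}) where $y_i\neq0$, with
\[
w_{ij}=\frac{h_{ij}}{Q_{ij}\sqrt D},
\]
and hence everywhere by continuity. The symmetry and the signs of the $w_{ij}$ follow from Step 1.
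\end{proof}

\begin{remark}
For actual circle packings, the triangle inequalities and formulas equivalent to (\ref{D}) and (\ref{dtheta}) are known;
see Zhou \cite{Z}, Xu \cite{X1,X2} and, for the coefficient of $du_i$, Glickenstein-Thomas \cite[Proposition 9]{GT}.
The point of Lemma \ref{angle} is that nothing in these formulas degenerates at or beyond $u_i=0$.
\end{remark}

\begin{corollary}\label{extension}
In both geometries, $K_i=2\pi-\sum\theta_i$ defines a smooth map $K:\R^N\to\R^N$ satisfying (\ref{definite}).
In the hyperbolic case, $K_i\equiv2\pi$ on the hyperplane $\{u_i=0\}$.
\end{corollary}

\begin{proof}
By Lemma \ref{angle}, only (\ref{definite}) needs proof.
Summing (\ref{dtheta}) over all corners shows that $L$ is symmetric and that
\[
\xi^TL\xi=\frac12\sum_{f\in F}\ \sum_{\{ij\}\subset f}w^f_{ij}
\Big[(g_{ij}+y_iy_j)(\xi_i-\xi_j)^2+(g_{ij}-y_iy_j)(\xi_i+\xi_j)^2\Big],
\]
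where $w^f_{ij}$ are the functions attached to the sides of $f$.
In each face, the sides with $w^f_{ij}>0$ connect all three vertices.

In the hyperbolic case, $g_{ij}\pm y_iy_j=\cosh(u_i\pm u_j)+\eta_{ij}>0$, so the form is positive definite.
In the Euclidean case, $g_{ij}+y_iy_j>0$ and $g_{ij}-y_iy_j=0$.
So the form is nonnegative, and it vanishes exactly when $\xi$ is constant on each face.
As $M$ is connected, this means $\xi\in H^\perp$.
\end{proof}

\subsection{The case of Euclidean circle packings}

\begin{proof}[Proof of Theorem \ref{main} (a)]
The condition on $u(0)$ says that $u(0)\in\ou+H$.
Apply Corollary \ref{extension} and Proposition \ref{convergence}.
\end{proof}

\subsection{The case of hyperbolic circle packings}

\begin{proof}[Proof of Theorem \ref{main} (b)]
By Corollary \ref{extension} and Proposition \ref{convergence}, the flow (\ref{flow}) for the extended map $K$
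has a unique solution $u:[0,+\infty)\to\R^N$ starting at $u(0)$, and it tends to $\ou$ exponentially.
It remains to show that this solution stays in $\R^N_{<0}$.

If not, there is a first time $t_0>0$ at which some coordinate $u_i$ vanishes, and then $\frac{du_i}{dt}(t_0)\geq0$.
Since $K_i\equiv2\pi$ on $\{u_i=0\}$, we have $L_{ji}=L_{ij}=0$ at $u(t_0)$ for all $j\neq i$.
So the coordinate vector $e_i$ satisfies $Le_i=\lambda e_i$ with $\lambda=L_{ii}>0$, and therefore $L^se_i=\lambda^se_i$.
Moreover $\oK_i<2\pi$, because the inner angles of the packing $\ou$ are positive. Hence
\[
\frac{du_i}{dt}(t_0)=-(L^se_i)^T(K-\oK)=-\lambda^s(2\pi-\oK_i)<0,
\]
a contradiction.
\end{proof}

\section{The flow for vertex scaling}\label{section 4}

Let $d$ be a Euclidean or hyperbolic polyhedral metric on a closed connected surface $M$ with marked points $V$.
Vertex scaling by $u\in\R^N$ multiplies $l_{ij}$, respectively $\sinh(l_{ij}/2)$, by $e^{(u_i+u_j)/2}$ \cite{L,BPS}.
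Surgery consists of flipping edges as $u$ varies, so that the triangulation remains Delaunay.
As in \cite{WX}, we rely on the following results of Gu-Luo-Sun-Wu and Gu-Guo-Luo-Sun-Wu.

\begin{theorem}[\cite{GLSW}, Theorem 1.2, Corollary 4.7, Proposition 5.2;
\cite{GGLSW}, Theorem 3, Corollary 24, Section 4.1]\label{uniformization}
Vertex scaling with surgery, starting from $d$, assigns a polyhedral metric to every $u\in\R^N$.
The curvature of this metric is a $C^1$ map $K:\R^N\to\R^N$ satisfying (\ref{definite}).
Its image contains every $\oK\in(-\infty,2\pi)^N$ with $\sum_i\oK_i=2\pi\chi(M)$ in the Euclidean case,
and every $\oK\in(-\infty,2\pi)^N$ with $\sum_i\oK_i>2\pi\chi(M)$ in the hyperbolic case.
\end{theorem}

The flow with surgery starting at $d$ is equation (\ref{flow}) for this map $K$, with $u(0)=0$.

\begin{corollary}[\cite{WX}, Theorem 1.3]
For every $s\in\R$, every initial metric $d$ and every $\oK$ as in Theorem \ref{uniformization},
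the flow with surgery is defined on $[0,+\infty)$ and converges exponentially to a metric of curvature $\oK$.
\end{corollary}

\begin{proof}
Choose $\ou$ with $K(\ou)=\oK$. By (\ref{definite}), $K$ is invariant under translations by $H^\perp$,
so we may take $\ou\in H$. Then $0\in\ou+H$, and Proposition \ref{convergence} applies.
\end{proof}

\end{document}
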